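\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\m}{\mathfrak{m}}
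\newcommand{\p}{\mathfrak{p}}
\newcommand{\tk}{\tilde{k}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\zz}{\langle z\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Special $L$-values of Drinfeld modules\\ without Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Taelman's class number formula to ground fields of any characteristic, with the Frobenius replaced by an endomorphism or a correspondence of a curve. Primes become periodic orbits, and the Euler factors involve their multipliers. The formula holds for Anderson modules of any dimension and with any coefficient ring, as soon as the exponential and the logarithm converge.

{\it Mathematics Subject Classification (2020)}: 11G09, 11R58, 37C30.
\end{abstract}

{\small\tableofcontents}

\section{Introduction and main theorem}

Let $k$ be an algebraically closed field, of any characteristic, and let $f\in k[\theta]$ have degree at least two. To a periodic orbit $c\subset k$ of $f$ we attach the polynomial $\pi_c=\prod_{x\in c}(t-x)$ and the multiplier $\lambda_c=\prod_{x\in c}f'(x)$. Suppose for the moment that no multiplier is a root of unity, and form in $k((t^{-1}))$ the product
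\[
 \zeta_f=\prod_c\ \sum_{m\geq0}
 \frac{\pi_c^{-m}}{(1-\lambda_c)(1-\lambda_c^2)\cdots(1-\lambda_c^m)}.
\]
If $k\supset\F_q$ and $f=\theta^q$, then the multipliers vanish and the $\pi_c$ are the monic irreducible polynomials of $\F_q[t]$. For this $f$, Carlitz \cite{Carlitz} proved
\begin{equation}\label{carlitz}
 \zeta_f=\sum_{n\geq0}\frac{1}{(t-f(t))(t-f^2(t))\cdots(t-f^n(t))},
\end{equation}
where $f^n$ is the $n$-th iterate. This is the simplest instance of Taelman's class number formula \cite{Taelman}, according to which
\begin{equation}\label{taelman}
 \prod_\m\frac{|R/\m|}{|E(R/\m)|}=\big[R:\exp_E^{-1}E(R)\big]\cdot|H(E/R)|
\end{equation}
for a Drinfeld module $E$ over the ring of integers $R$ of a finite extension of $\F_q(t)$.

Now (\ref{carlitz}) is true for every $f$ as above, including over the complex numbers. We will show that (\ref{taelman}) is also a special case of a theorem about dynamical systems on curves.

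\medskip

Let $\Spec A$ be a connected smooth affine curve over $k$, with function field $F$, and let $F_\infty$ be the product of the completions of $F$ at the points at infinity. Let $\iota\colon Y\to\Spec A$ be a finite morphism from a smooth curve $Y=\Spec R$, not necessarily connected. Let $X=Y\sqcup S$ be the smooth compactification of $Y$, let $K$ be its ring of rational functions, and put $K_\infty=\prod_{x\in S}K_x$. The letter $t$ always denotes an element of $A$ with a pole at every point at infinity, and $\theta$ denotes its image in $R$.

\begin{definition}
A \emph{correspondence} is a coherent sheaf $\cB$ on $X\times X$, finite and flat over both factors, with an $\cO_X$-linear map $\epsilon\colon\pr_{1*}\cB\to\cO_X$. We write $x\to y$ if $(x,y)$ lies in the support of $\cB$. We always assume:
\begin{enumerate}
\item[(a)] if $x\to y$ and $x\in S$, then $y\in S$;
\item[(b)] for each $n\geq1$, only finitely many paths $x_0\to\cdots\to x_n$ in $Y$ satisfy $\iota(x_0)=\iota(x_n)$.
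\end{enumerate}
\end{definition}

The rational sections of $\cB$ form a $K$-bimodule $B_K$, the first factor acting on the left. By (a), the sections over $X\times Y$ form an $R$-bimodule $B$. It is finite projective on the right, and $B_K=B\otimes_RK$. We denote by
\[
 D=\bigoplus_{n\geq0}D_n\quad\subset\quad D_K=\bigoplus_{n\geq0}D_n\otimes_RK
\]
the tensor algebras of $B$ over $R$ and of $B_K$ over $K$.

\begin{example}
The case to keep in mind is that of a finite \emph{endomorphism} $\sigma$ of $X$. Here $\cB$ is the structure sheaf of the graph and $\epsilon$ is the identity. For connected $X$, conditions (a) and (b) say that $\sigma(S)\subset S$ and that $\sigma$ has infinite order. The ring $D_K$ is the twisted polynomial ring $K\{\sigma\}$, with $\sigma h=(h\circ\sigma)\sigma$, and $D$ is the subring generated by $R$ and $\sigma$. Other correspondences give operators that sum over the branches of a multivalued map, and non-reduced supports bring in derivatives.
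\end{example}

The ring $D_K$ acts continuously on the ring $\A$ of ad\`eles of $K$, by
\[
 (wh)_x=\sum_{x\to y}\epsilon(w_{xy}h_y)\qquad(w\in B_K,\ h\in\A),
\]
where $w_{xy}$ is the formal germ of $w$ at $(x,y)$. This action preserves $K$ and, by (a), the ideal $\A_f$ of ad\`eles that vanish on $S$. The subring $D$ preserves $\hR=\prod_{x\in Y}O_x\subset\A_f$, where $O_x$ is the completed local ring. Hence $D_K$ acts on $K_\infty=\A/\A_f$, and $D$ acts on
\[
 K_\infty/R=\A/(K+\hR).
\]
By continuity, each element of $D$ commutes with the projection $K_\infty\to K_\infty/R$ on some neighbourhood of zero. If no arrow leads from $Y$ to $S$, as for the Frobenius or a polynomial, it commutes with it everywhere.

\begin{definition}
An \emph{Anderson module} $E$ of dimension $d$ is a $k$-algebra homomorphism $\phi\colon A\to M_d(D)$ whose degree zero part $\partial\colon A\to M_d(R)$ is such that $\partial(a)-\iota^*a$ is nilpotent for all $a$. If $d=1$ we call $E$ a \emph{Drinfeld module}.
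\end{definition}

For a $D$-module $M$ we write $E(M)$ and $\Lie(M)$ for $M^d$, with $A$ acting through $\phi$ and $\partial$ respectively. Let $z$ be a central variable and put $\phi_z=\sum\phi_nz^n$, where $\phi_n$ is the part of degree $n$. Letting $A$ act through $\phi_z$ defines $E_z(M[z])$, and likewise for power series.

\begin{proposition}\label{exp}
There is a unique series $\exp_z=\sum e_nz^n$, with $e_0=1$ and $e_n\in M_d(D_n\otimes K)$, such that $\exp_z\partial(a)=\phi_z(a)\exp_z$ for all $a\in A$.
\end{proposition}

\begin{proof}
Call $t$ \emph{$N$-generic} if, for $0<n<N$, only finitely many paths of length $n$ have $\theta(x_0)=\theta(x_n)$. The pairs joined by a path of length $n$ form a curve in $X\times X$. Applying (b) to its components, we see that the $N$-generic elements form the complement of finitely many proper subspaces of $A$. In particular they exist.

For such $t$, the map $\ad\theta\colon w\mapsto\theta w-w\theta$ is bijective on $D_n\otimes K$, since this bimodule is supported at the generic points of that curve. The map $\ad\partial(t)$ differs from $\ad\theta$ by a commuting nilpotent map, so it is bijective on $M_d(D_n\otimes K)$. Hence the equation for $a=t$ has a unique solution modulo $z^N$. For any $a$, the series $\exp_z^{-1}\phi_z(a)\exp_z$ commutes with $\partial(t)$ modulo $z^N$, so it is congruent to its constant term $\partial(a)$.
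\end{proof}

We write $\log_z=\sum\ell_nz^n$ for the inverse of $\exp_z$, and we put
\[
 W=K_\infty^d,\qquad V=(K_\infty/R)^d.
\]
As $\partial(t)-\theta$ is nilpotent, the operators $\theta^m\partial(t)^{-m}$ with $m\in\Z$ are uniformly bounded on $W$. So $\partial$ makes $W$ a topological $k((t^{-1}))$-vector space. Triangularizing $\partial(t)$ over $K$ shows that $\Lie(R)$ is a \emph{lattice} in $W$, that is, a finitely generated projective $A$-submodule $\Lambda$ with $\Lambda\otimes_AF_\infty=W$. For two lattices, the invertible $A$-submodule $[\Lambda_1:\Lambda_2]$ of $F_\infty$ is defined by
\[
 \det\nolimits_A\Lambda_2=[\Lambda_1:\Lambda_2]\cdot\det\nolimits_A\Lambda_1 .
\]

\begin{definition}
We call $E$ \emph{convergent} if the operators $e_n$ and $\ell_n$ tend to zero uniformly on some neighbourhood of zero in $W$.
\end{definition}

In that case there is a unique $A$-linear map
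\[
 \exp_E\colon\Lie(K_\infty)\to E(K_\infty/R)
\]
that agrees with $\sum e_n$ near zero. It sends $v$ to $\phi(t)^m$ applied to the class of $\sum e_n\partial(t)^{-m}v$, for any large $m$. Its kernel is the \emph{unit module} $U(E)$ and its cokernel is the \emph{class module} $H(E)$.

Convergence is automatic when infinity is superattracting.

\begin{proposition}\label{criterion}
Suppose that for some $t$ the function $\theta(x)/\theta(y)$ tends to zero along every branch of the support of $\cB$ above $S$. (For an endomorphism this means that $\theta/(\theta\circ\sigma)$ vanishes on $S$.) Then every Anderson module is convergent.
\end{proposition}

\begin{proof}
Abbreviate $\partial(t)$ and $\phi_i(t)$ to $\partial$ and $\phi_i$, and let $r\geq1$ bound the degree of $\phi(t)$. Choose a norm on the $k((t^{-1}))$-vector space $W$. For $w\in B_K$, the hypothesis implies that $\theta^mw\theta^{-m}\to0$ uniformly on bounded subsets of $K_\infty$. Hence $\partial^mw\partial^{-m}\to0$ in the same sense for every $w\in M_d(D_K)$ of positive degree, so that $\|wv\|=o(\|v\|)$ as $v\to0$.

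Choose a ball about zero on which $\|\phi_iv\|\leq\|v\|/2$ for $1\leq i\leq r$. Iterating the relation $e_n\partial-\partial e_n=\sum_{i\geq1}\phi_ie_{n-i}$, and its analogue for $\ell_n$, gives
\[
 e_n=\sum_{j\geq0}\sum_{i\geq1}\partial^j\phi_ie_{n-i}\partial^{-j-1},\qquad
 \ell_n=-\sum_{j\geq0}\sum_{i\geq1}\partial^j\ell_{n-i}\phi_i\partial^{-j-1}.
\]
By induction, $\|e_nv\|$ and $\|\ell_nv\|$ are at most $2^{-n/r}\|v\|$ on this ball.
\end{proof}

Every $X$ carries correspondences of this kind, for instance those supported on the curve $\theta(y)^2=\theta(x)^3+1$.

\medskip

We turn to the Euler factors. For a $k$-vector space $M$ put $M_N=M[z]/z^N$. We denote by $|Q|$ the Fitting ideal of a module $Q$ over $A$, $A_N$ or $A[z]$.

\begin{proposition}\label{fitting}
On $A_N$-modules that are finite free over $k_N$, the ideal $|Q|$ is invertible and is multiplicative in short exact sequences. If every $N$-generic $t$ has the same characteristic polynomial over $k_N$ on $Q$ as on $Q'$, then $|Q|=|Q'|$.
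\end{proposition}

\begin{proof}
The modules concerned are supported at finitely many points $\p$ of $\Spec A$. Avoiding finitely many further subspaces of $A$, we find an $N$-generic $t$ that separates these points and is \'etale at each of them. The completion of $A_N$ at $\p$ is then $k_N[[t-t(\p)]]$, and there $|Q|$ is generated by the characteristic polynomial of $t$. All claims follow.
\end{proof}

A \emph{formal divisor} is a compatible system of invertible $A_N$-submodules of $F_N$, one for each $N\geq1$, equal to $A$ for $N=1$. A series in $1+zF[[z]]$ generates a formal divisor. We call such a series \emph{normalized} if the coefficients of $z,z^2,\ldots$ vanish at all points at infinity. No non-zero element of $A$ has this property, so a formal divisor has at most one normalized generator, and the same holds modulo $z^N$.

A \emph{cycle} $c$ of length $n$ is a sequence $(x_i)_{i\in\Z/n}$ in $Y$, of exact period $n$ and with $x_i\to x_{i+1}$, taken up to shift. By (b) there are finitely many cycles of each length. We make $O_c=\prod_iO_{x_i}$ a $D$-module by $(wh)_i=\epsilon(w_{x_ix_{i+1}}h_{i+1})$ for $w\in B$.

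Let $M$ be a $D$-module on which every non-zero-divisor of $R$ is injective with finite-dimensional cokernel, for example $O_c$ or $\hR$. Given $N$, choose a non-zero-divisor $g\in R$ with $e_ng\in M_d(D)$ for all $n<N$, and put
\begin{equation}\label{defL}
 Q(M)=\frac{E_z(M_N)}{(\exp_zg)M_N^d},\qquad
 \fL(M)=\frac{|\Lie(M/gM)|}{|Q(M)|}\quad\bmod z^N.
\end{equation}
Since $\exp_zg$ reduces to $g$ modulo $z$, it is injective and $Q(M)$ is finite free over $k_N$. Replacing $g$ by $gg'$ multiplies numerator and denominator by $|\Lie(M/g'M)|$. So $\fL(M)$ is a well-defined formal divisor.

\begin{definition}
The \emph{Euler factor} of $E$ at $c$ is $\fL_c=\fL(O_c)$.
\end{definition}

Thus $\fL_c$ compares the volumes of $\Lie(O_c)$ and $E(O_c)$, when the exponential is declared to preserve volume. It can be computed without reference to the exponential.

\begin{proposition}\label{factors}
Let $c$ have length $n$. Then $\fL_c$ is trivial modulo $z^n$. It has a normalized generator $L_c(z)$ in both of the following cases.
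\begin{enumerate}
\item[(i)] The correspondence is an endomorphism $\sigma$, and the multiplier $\lambda$ of $c$ (the derivative of $\sigma^n$ at a point of $c$) is not a root of unity. Let $k_c=k^n$ be the product of the residue fields of $O_c$. Then $|E_z(k_c[z])|/|\Lie(k_c)|$ has a unique generator $P_c\in F[z]$ with $P_c(0)=1$, and $L_c$ is determined by
\[
 L_c(\mu z)=P_c(z)L_c(z),
\]
where $\mu$ is any $n$-th root of $\lambda$. In particular $L_c=P_c^{-1}$ if $\lambda=0$.
\item[(ii)] $A=k[t]$, with any correspondence and any cycle. Then $L_c$ is given by Theorem \ref{traceformula} below. For an endomorphism in characteristic zero this reads
\[
 L_c(z)=\exp\Big(\sum_{j\geq1}\ \sum_{m\geq1,\ n\mid m}\frac{z^m}{j\,t^j}
 \sum_{x\in c}\Res_x\frac{w_{j,m}\,du}{u-u\circ\sigma^m}\Big),
\]
where $\sum_mw_{j,m}\sigma^m$ is the sum of the diagonal entries of $\phi(t^j)$, and $u$ is a uniformizer at $x$. In characteristic $p$ one lifts the germs along $c$ to the Witt vectors, forms the same expression, and reduces it.
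\end{enumerate}
In both cases the coefficient of $z^m$ in $L_c$ has absolute value at most $\|t\|^{-m/r}$ at each point at infinity, where $r\geq1$ bounds the degree of $\phi(t)$.
\end{proposition}

The proof is given in \S\ref{secproduct}. By the first assertion, $\prod_c\fL_c$ is a formal divisor. Our main result is the following.

\begin{theorem}\label{main}
Let $E$ be a convergent Anderson module. Then $U(E)$ is a lattice, $H(E)$ is finite-dimensional over $k$, and $\prod_c\fL_c$ has a normalized generator $L(E,z)$. This series converges in $F_\infty$ at $z=1$, and
\[
 L(E,1)\cdot A=\big[\Lie(R):U(E)\big]\cdot\big|H(E)\big|.
\]
If $A=k[t]$, or if all cycles are as in Proposition \ref{factors}(i), then $L(E,1)$ is the convergent product $\prod_cL_c(1)$.
\end{theorem}

\begin{example}\label{frobenius}
Let $A$, $R$ and $E$ come by extension of scalars from $\F_q$, and let $\sigma$ be the $k$-linear Frobenius. Proposition \ref{criterion} applies. The cycles are the closed points over $\F_q$ and all multipliers vanish, so $L_c(1)=P_c(1)^{-1}$ is the usual Euler factor. The modules $U(E)$ and $H(E)$ come from the usual ones by tensoring with $k$, as one sees by dividing the source and target of $\exp_E$ by a small ball. For $d=1$ and $A=k[t]$ we recover (\ref{taelman}).
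\end{example}

\begin{example}\label{excarlitz}
Let $A=k[t]$, $R=k[\theta]$ and $\phi(t)=\theta+\sigma$, where $\sigma$ is a polynomial $f$ of degree at least two. Then $P_c=1-z^n/\pi_c$, and solving the equation in Proposition \ref{factors}(i) gives the factors of $\zeta_f$. We have $\ell_n=\prod_{i=1}^n(\theta-f^i(\theta))^{-1}\sigma^n$. The series $\log_z(1)$ lies in the module $U_z$ of \S\ref{secfamily}, so by (\ref{withz}) it is an $A[z]$-multiple of $L(E,z)$. Both series are normalized, hence
\[
 L(E,z)=\sum_{n\geq0}\frac{z^n}{(t-f(t))\cdots(t-f^n(t))},
\]
with no condition on the multipliers. This contains (\ref{carlitz}). For $f=\theta^2+a$ over $\mathbf{C}$, putting $t=0$ and replacing $z$ by $-z/2$ gives the formula of Levin, Sodin and Yuditskii \cite{LSY1} for the determinant of the Ruelle operator with weight $(f')^{-2}$. So their formula and Carlitz's are specializations of one class number formula.
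\end{example}

\begin{example}
Keep $A$ and $R$, and take $f=\theta^2$ and $\phi(t)=\theta-\theta^3\sigma$. The exponential is an isometry of $\Omega=\theta^{-2}k[[\theta^{-1}]]$. The operator $\phi(t)$ preserves $\Omega$, kills $\theta^{-2}$, and maps $\theta^{-1}$ into $R$. Therefore $H(E)\cong A/t$, and $U(E)$ is generated by $\theta\log(\theta^{-2})$. In every characteristic we obtain
\[
 \prod_cL_c(1)=\sum_{n\geq0}\frac{t^{2^n-1}}{(t^2-t)(t^4-t)\cdots(t^{2^n}-t)}.
\]
In characteristic zero the non-trivial factors belong to the orbits of squaring on the roots of unity of odd order, and an orbit of length $n$ has multiplier $2^n$.
\end{example}

\begin{remark}
The multipliers cannot be left out. For $f=\theta^2$ in characteristic zero, the literal analogue of the left-hand side of (\ref{taelman}) is $\prod_c(1-\pi_c^{-1})^{-1}=1+2t^{-1}+\cdots$, whereas the right-hand side of (\ref{carlitz}) is $1-t^{-2}+\cdots$.
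\end{remark}

\begin{remark}
The hypotheses of Theorem \ref{main} are the ones used to define its right-hand side. Condition (a) gives the action on $K_\infty/R$, condition (b) gives the exponential series, and convergence makes this series a local isomorphism. The last does not follow from the first two. If $f=\lambda\theta$, with $\lambda\neq0$ not a root of unity, then the coefficient of $e_n$ has degree $n$ for $\phi(t)=\theta+\theta^2\sigma$. For the same $f$ the module $\phi(t)=\theta+\sigma$ is convergent, so the theorem reaches beyond Proposition \ref{criterion}.
\end{remark}

\begin{remark}
Formula (\ref{taelman}) was extended to higher dimension by Fang \cite{Fang}, and to the constant fields $\F_q(t_1,\ldots,t_s)$ by Demeslay \cite{Demeslay}. General coefficient rings were treated by Mornev \cite{Mornev} for Drinfeld modules with good reduction, and by Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ANT} for admissible modules. Caruso, Gazda and Lucas \cite{CGL} removed the admissibility hypothesis, so the case of Example \ref{frobenius} is known. They also allow forms of $\mathbf{G}_a^d$. We consider neither these nor the equivariant refinements of \cite{FGHP,FMM}. All of these works concern the Frobenius in characteristic $p$.
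\end{remark}

\begin{remark}
The Carlitz module has been studied over other difference fields, for instance by Pellarin \cite{Pellarin}. In complex dynamics, determinants of Ruelle operators with rational weights were computed in \cite{LSY2}. The denominators $1-\lambda^m$ are those of the Woods Hole fixed point formula \cite{AB}. We know of no earlier formula relating such products to a unit module and a class module, other than for the Frobenius.
\end{remark}

\bigskip

Here is an outline of the proof. Taelman uses determinants of operators that contract the local rings. An endomorphism with a non-zero multiplier does not contract them, so these determinants are not available. We argue instead with ad\`elic volumes, in the spirit of \cite[Remark 8]{Taelman}.

In \S\ref{sectraces} we construct a regularized trace, after a local lifting to characteristic zero, and express local volumes through it. The trace is a sum over closed paths. This gives in \S\ref{secproduct} the product formula $\fL(\hR)=\prod_c\fL_c$, as well as Proposition \ref{factors}. Neither section needs convergence. In \S\ref{secfamily} we show that the right-hand side of the theorem is the value at $z=1$ of a convergent series $\rho(z)$. In \S\ref{secproof} we show that $\rho$ generates $\fL(\hR)$.

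\bigskip

\emph{Conventions.} Points of curves are closed points. Tensor products of bimodules are taken over their base ring. The coefficient of $z^n$ in a series $\psi$ is written $\psi_n$ or $(\psi)_n$. For a topological $k$-vector space $M$, we write $M\zz$ for the space of power series whose coefficients tend to zero, with the topology of uniform convergence of the coefficients.

\section{Regularized traces}\label{sectraces}

The construction of this section is a variation on Tate's treatment of residues \cite{Tate}. We fix $N$ and an $N$-generic $t$.

By a \emph{finite graph} we mean a finite directed graph $G$ with a map to $Y$ that takes arrows to arrows. Put
\[
 O_G=\prod_vO_v,\qquad B_G=\bigoplus_{v\to v'}\widehat{\cB}_{vv'},
\]
where the completed stalks are taken at the images of the vertices and arrows. The tensor algebra of $B_G$ acts on $O_G$ through $\epsilon$, and hence so does $D$. The circular graph of a cycle $c$ gives $O_c$.

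Traces do not determine characteristic polynomials in characteristic $p$, so we lift these data. If $k$ has characteristic $p>0$, let $\tk$ be its ring of Witt vectors. Otherwise put $\tk=k$ and $p=0$. Identify each $O_v$ with $k[[u]]$ and put $\cO=\prod_v\tk[[u]]$.

The $k[[u,u']]$-module $\widehat{\cB}_{vv'}$ has depth and dimension one, so it is the cokernel of an injective square matrix. Lift this matrix to $\tk[[u,u']]$. The new cokernel is flat over $\tk$ and lifts $\widehat{\cB}_{vv'}$. It is therefore finite free over both $\tk[[u]]$ and $\tk[[u']]$, and $\epsilon$ lifts as well. For an endomorphism the matrix is $u'-s(u)$ with $s(0)=0$, and we choose a lift of the same form. Let $\cD=\bigoplus\cD_n$ be the tensor algebra over $\cO$ of the lifted bimodule. It acts on $\cO$.

Call an element of $\cO$ \emph{regular} if all its components are non-zero modulo $p$, and let $\cK$ be the localization of $\cO$ at the regular elements. An endomorphism of a finite projective $\cK$-module is bijective if it is bijective modulo $p$. We use this twice.

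First, regular elements act bijectively on the left of $\cD_n\otimes\cK$ and on the right of $\cK\otimes\cD_n$, so that
\begin{equation}\label{ore}
 \cD_n\otimes\cK=\cK\otimes\cD_n\otimes\cK=\cK\otimes\cD_n.
\end{equation}
Second, if $\theta$ is lifted to $\cO$, then $\ad\theta$ is bijective on $\cD_n\otimes\cK$ for $0<n<N$. Indeed, this module is a direct sum over the paths of length $n$. Modulo $p$, the summand of a path ending above $y$ is a summand of $D_n\otimes K_y$, on which $\ad\theta$ is bijective.

Let $\cF\subset\End_{\tk}(\cO)$ be the ideal of operators with finitely generated image. It carries the ordinary trace $\tr$. By Weierstrass division, $\cO/g\cO$ is finite free over $\tk$ for regular $g$. So $g$ has a left inverse in $\End_{\tk}(\cO)$, which is a two-sided inverse modulo $\cF$. We obtain maps $\cD_n\otimes\cK\to\End_{\tk}(\cO)/\cF$. Let $\cT_n\subset\End_{\tk}(\cO)$ be the preimage of the image. By (\ref{ore}) we have $\cT_i\cT_j\subset\cT_{i+j}$.

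\begin{lemma}\label{trace}
For $0<n<N$ there is a unique $\tk$-linear map $\Tr\colon\cT_n\to\tk$ that extends $\tr$ and kills $[h,\xi]$ for all $h\in\cO$ and $\xi\in\cT_n$. It satisfies $\Tr(\xi w)=\Tr(w\xi)$ for $\xi\in\cT_i$ and $w\in\cD_j$ with $i+j=n$.
\end{lemma}

\begin{proof}
On the finitely generated right $\cK$-module $\cT_n/\cF$, the endomorphism $\ad\theta$ is surjective, hence bijective. So each $\xi\in\cT_n$ can be written as
\[
 \xi=[\theta,\eta]+\alpha\qquad(\eta\in\cT_n,\ \alpha\in\cF),
\]
with $\eta$ unique modulo $\cF$. We must put $\Tr\xi=\tr\alpha$, and this is well defined because $\tr$ kills $[\theta,\cF]$. The identity $[h,\xi]=[\theta,[h,\eta]]+[h,\alpha]$ gives $\Tr[h,\xi]=0$.

Consider now $b(\xi,w)=\Tr(\xi w)-\Tr(w\xi)$. It vanishes for $\xi\in\cF$. By what we have just shown, $b(\xi h,w)=b(\xi,hw)$ and $b(h\xi,w)=b(\xi,wh)$ for $h\in\cO$. So $b$ factors through the cokernel of $\ad\theta$ on $(\cT_i/\cF)\otimes\cD_j$. By (\ref{ore}) this bimodule is a quotient of $\cD_n\otimes\cK$, so the cokernel is zero.
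\end{proof}

We extend $\Tr$ to matrices by summing over the diagonal.

\begin{lemma}[Locality]\label{locality}
Let $0<n<N$, and let $w_\gamma$ be the component of $w\in\cD_n$ along a path $\gamma$. If $\gamma$ is not closed then $\Tr w_\gamma=0$. If it is closed, then $\Tr w_\gamma$ depends only on $w_\gamma$ and on the lifted data along $\gamma$.
\end{lemma}

\begin{proof}
In the first case $w_\gamma=[1_v,w_\gamma]$, where $1_v\in\cO$ is the idempotent of the initial vertex. In the second case we can take for $\eta$, in the previous proof, an operator on the factor at $v$ that represents $(\ad\theta)^{-1}w_\gamma$. This involves only the data along $\gamma$.
\end{proof}

Each $h\in\tk[[u]]_{(p)}$ is uniquely the sum of a power series $\pr(h)$ and a proper fraction with distinguished denominator. Let $\Res(h\,du)$ be the coefficient of $u^{-1}$ in the expansion of this fraction in powers of $u^{-1}$. If $p=0$ this is the usual residue.

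\begin{lemma}[Residues]\label{residue}
Suppose that the correspondence is an endomorphism, so that for a closed path $\gamma$ the operator $w_\gamma$ has the form $h\mapsto w\cdot(h\circ s)$ on $\tk[[u]]$. Then
\[
 \Tr w_\gamma=\Res\frac{w\,du}{u-s(u)}.
\]
\end{lemma}

\begin{proof}
By (b), $u-s$ is regular. Put $\eta(h)=\pr\big(w\cdot(h\circ s)/(u-s)\big)$. Then $(u-s)\eta-w_\gamma$ factors through $(u-s)^{-1}\tk[[u]]/\tk[[u]]$, so $\eta\in\cT_n$. From $\pr(uh)=u\pr(h)+\Res(h\,du)$ we get
\[
 (w_\gamma-[u,\eta])(h)=\Res\frac{w\cdot(h\circ s)\,du}{u-s}.
\]
This operator takes values in the constants, so its trace is its value at $h=1$.
\end{proof}

Let $\psi=\sum\psi_nz^n$, with $\psi_n\in M_d(\cD_n)$, be any lift of $\phi_z(t)$ of degree at most $r$.

\begin{theorem}[Local trace formula]\label{traceformula}
Modulo $z^N$, the series
\[
 \exp\Big(\sum_{j\geq1}\ \sum_{0<n<N}\Tr\big((\psi^j)_n\big)\frac{z^n}{j\,t^j}\Big)
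\]
has coefficients in $\tk$. With $g$ as in (\ref{defL}), its reduction modulo $p$ is
\begin{equation}\label{charpoly}
 \frac{\det\big(t-\partial(t)\,\big|\,(O_G/g)^d\big)}
 {\det\big(t-\phi_z(t)\,\big|\,Q(O_G)\big)},
\end{equation}
where the characteristic polynomials are taken over $k$ and over $k_N$.
\end{theorem}

\begin{proof}
We work modulo $z^N$. For $0<n<N$ the map $\ad\psi_0$ is bijective on $M_d(\cD_n\otimes\cK)$, since it is so modulo $p$. Hence $\exp_z$ lifts to a series $\tilde e$ with constant term $1$ and $\tilde e\psi_0=\psi\tilde e$. The ratio (\ref{charpoly}) does not change when $g$ is multiplied by a non-zero-divisor of $O_G$. So we may assume that $g$ is the reduction of a regular element of $\cO$, again denoted by $g$, such that $\beta=\tilde eg$ has coefficients $\beta_n\in M_d(\cD_n)$. We have $\beta\psi_0=\psi\beta$.

Let $g^-$ be a left inverse of $g$. Then $\beta^-=(g^-\beta)^{-1}g^-$ is a left inverse of $\beta$, and its $n$-th coefficient lies in $M_d(\cT_n)$. The cokernel $\tilde Q$ of $\beta$ on $\cO^d[z]/z^N$ is isomorphic to the image of the projector $\Pi=1-\beta\beta^-$. It is therefore flat over $\tk[z]/z^N$. It reduces to $(\cO/g)^d$ modulo $z$, so it is finite free, and it reduces to $Q(O_G)$ modulo $p$.

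In particular, the coefficients of $\Pi$ lie in $M_d(\cF)$, and the trace of $\psi^j$ on $\tilde Q$ is $\sum_n\tr((\Pi\psi^j)_n)z^n$. For $0<n<N$, Lemma \ref{trace} gives
\[
 \Tr\big((\beta\beta^-\psi^j)_n\big)=\Tr\big((\beta^-\psi^j\beta)_n\big)=0,
\]
because $\beta^-\psi^j\beta=\psi_0^j$ has degree zero. Therefore
\[
 \tr(\psi^j\,|\,\tilde Q)-\tr\big(\psi_0^j\,|\,(\cO/g)^d\big)
 =\sum_{0<n<N}\Tr\big((\psi^j)_n\big)z^n.
\]
Divide by $jt^j$, sum over $j$ and exponentiate. The left-hand side becomes $\det(t-\psi_0\,|\,(\cO/g)^d)/\det(t-\psi\,|\,\tilde Q)$. This has coefficients in $\tk$ and reduces to (\ref{charpoly}).
\end{proof}

\section{A product formula}\label{secproduct}

By Proposition \ref{fitting}, a multiplicative relation modulo $z^N$ between Fitting ideals such as those in (\ref{defL}) can be checked on the characteristic polynomials of the $N$-generic elements. Theorem \ref{traceformula} then reduces it to an additive relation between traces. We apply this first to a single cycle.

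\begin{proof}[Proof of Proposition \ref{factors}]
The circular graph of $c$ has no closed path of positive length less than $n$. Taking $N=n$ and using Lemma \ref{locality}, we see that $\fL_c$ is trivial modulo $z^n$.

(ii) By (b), $t$ is $N$-generic for all $N$. The ratio (\ref{charpoly}) is a normalized generator of $\fL_c$ modulo $z^N$, and these generators are compatible by uniqueness. The residue formula follows from Lemma \ref{residue}. Since $\psi^j$ has degree at most $jr$, the coefficient of $t^{-j}$ in $L_c$ has degree at most $jr$ in $z$. This is the stated bound.

(i) The module $E_z(k_c[z])$ is finite free over $k[z]$. So it is a torsion module of projective dimension one over the regular ring $A[z]$, and its Fitting ideal is invertible. After division by $|\Lie(k_c)|$, this ideal becomes trivial at $z=0$. As $\mathrm{Pic}\,A[z]=\mathrm{Pic}\,A$, it has a unique generator $P_c$ with $P_c(0)=1$.

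The module is killed by $\det(t-\phi_z(t)\,|\,k_c^d)$. At a point at infinity this polynomial has no zero with $\|z\|<\|t\|^{1/r}$. The same is then true of $P_c$, whose $m$-th coefficient is therefore at most $\|t\|^{-m/r}$ in absolute value. Since $\mu^m-1\in k^\times$ for $m\geq1$, the equation $L_c(\mu z)=P_c(z)L_c(z)$ has a unique solution with constant term $1$. By induction its coefficients obey the same bound, so it is normalized.

It remains to show that this solution generates $\fL_c$. Lift the germs of $\sigma$ so that their linear coefficients are Teichm\"uller representatives, and let $\tilde\mu$ be the Teichm\"uller representative of $\mu$. (If $p=0$ there is nothing to lift.) Lemmas \ref{locality} and \ref{residue} give
\[
 (1-\tilde\mu^m)\Tr w=\tr(w\,|\,\cO/u\cO)\qquad(w\in\cD_m,\ 0<m<N),
\]
both sides being zero unless $n$ divides $m$. Hence substituting $\tilde\mu z$ for $z$ multiplies the series of Theorem \ref{traceformula} by $\det(t-\psi)/\det(t-\psi_0)$, computed on $(\cO/u\cO)^d$. This holds for all $N$ and all $N$-generic $t$, so $\fL_c(\mu z)=P_c(z)\fL_c(z)$.

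Thus the formal divisor $L_c^{-1}\fL_c$ is invariant under $z\mapsto\mu z$. Suppose it is trivial modulo $z^m$. Modulo $z^{m+1}$ it is then given by an element of $F/A$, which the substitution multiplies by $\mu^m\neq1$. This element must be zero, and we conclude by induction.
\end{proof}

\begin{theorem}[Product formula]\label{product}
For every Anderson module, convergent or not, we have $\fL(\hR)=\prod_c\fL_c$.
\end{theorem}

\begin{proof}
Fix $N$, choose $g$ as in (\ref{defL}), and put $\beta=\exp_zg$ modulo $z^N$. For $x\in Y$ let $\delta(x)\leq\infty$ be the least length of a path from a zero of $g$ in $Y$ to $x$. Let $G$ be the finite graph formed by the points with $\delta(x)<N$ and all arrows between them.

We first show that $Q(\hR)\cong Q(O_G)$. Consider
\[
 J=\{h\in\hR_N: z^{N-\delta(x)}\text{ divides }h_x\text{ for all }x\in G\}.
\]
If $x\to y$ in $Y$ then $\delta(y)\leq\delta(x)+1$, so $J$ is stable under $z^nD_n$ for all $n$. The elements of $J$ have zero component at the zeros of $g$, so $g$ is bijective on $J$. It follows that $\beta$ is bijective on $J^d$, since $g^{-1}\beta$ is unipotent there. So $Q(\hR)$ is the cokernel of $\beta$ on $(\hR_N/J)^d$. The same argument applies to $O_G$, and leads to the same quotient with the same action of the $z^nD_n$. This gives the isomorphism. As $\hR/g=O_G/g$, we get $\fL(\hR)\equiv\fL(O_G)$ modulo $z^N$.

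Now choose lifted data on $G$, and pull them back to the circular graphs of the cycles in $G$. Every closed path of positive length in $G$ is the image of exactly one closed path in exactly one of these circular graphs. By Lemma \ref{locality}, each trace $\Tr((\psi^j)_n)$ for $G$ is the sum of the corresponding traces for the cycles of length less than $N$ in $G$. Theorem \ref{traceformula} and Proposition \ref{fitting} show that, modulo $z^N$, the formal divisor $\fL(O_G)$ is the product of their Euler factors.

Any other cycle either has length at least $N$, or contains no zero of $g$. In both cases its Euler factor is trivial modulo $z^N$.
\end{proof}

\section{Co-volumes in a family}\label{secfamily}

From now on $E$ is convergent. For the Frobenius, the deformation of the unit module by $z$ and its specialization at $z=1$ are due to Angl\`es and Tavares Ribeiro \cite{AT}. They were used to prove class formulas in \cite{ANT}, and projectivity over $A[z]$ is proved in \cite{CGL}. This section adapts those ideas.

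Convergence implies that $\exp_z$ and $\log_z$ define continuous maps from a neighbourhood of zero in $W\zz$ to $W\zz$. They are mutually inverse near zero. As in the definition of $\exp_E$, the first of them induces an $A[z]$-linear map
\begin{equation}\label{family}
 W\zz\to V\zz,
\end{equation}
where $A$ acts through $\partial$ on the source and through $\phi_z$ on the target. This map is open, and it is injective near zero. Let $U_z$ be its kernel and $H_z$ its cokernel.

\begin{lemma}\label{finite}
The module $H_z$ is finitely generated over $k[z]$. The module $U_z$ is finitely generated over $A[z]$, and $U_z\otimes_{A[z]}F_\infty\zz=W\zz$.
\end{lemma}

\begin{proof}
Choose an open and bounded $k[[t^{-1}]]$-submodule $\Omega\subset W$ such that (\ref{family}) is injective on $\Omega\zz$. The image of $\Omega\zz$ contains $\Omega'\zz$ for some open subspace $\Omega'\subset V$, and $V/\Omega'$ is finite-dimensional. Hence $H_z$ and $W\zz/(U_z+\Omega\zz)$ are subquotients of $(V/\Omega')[z]$, and are finitely generated over $k[z]$. In particular $W\zz=U_z+\Omega_1\zz$, where $\Omega_1=t^m\Omega$ for a large $m$.

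Take a basis $(b_i)$ of $t\Omega_1$, and choose $u_i\in U_z$ congruent to $b_i$ modulo $\Omega_1\zz$. The $u_i$ form a basis of $t\Omega_1\zz$ over $k[z][[t^{-1}]]$. So they span a free $k[t,z]$-module $U'$ with $W\zz=U'\oplus\Omega_1\zz$. The $k[z]$-module $U_z/U'\cong U_z\cap\Omega_1\zz$ embeds in $(\Omega_1/\Omega)[z]$, so it is finitely generated. Therefore $U_z$ is finitely generated over $A[z]$, and $U_z/U'$ is killed by a polynomial that is monic in $t$. Such a polynomial is a unit in $k((t^{-1}))\zz$. Hence $U_z$, like $U'$, becomes $W\zz$ after tensoring with this ring over $k[t,z]$. Finally, $F_\infty\zz=A[z]\otimes_{k[t,z]}k((t^{-1}))\zz$.
\end{proof}

A non-zero polynomial $h\in k[z]$ acts injectively on $W\zz$ and on $V\zz$. Let $U^{(h)}$ and $H^{(h)}$ be the kernel and the cokernel of (\ref{family}) modulo $h$. The snake lemma gives
\begin{equation}\label{snake}
 0\to U_z/hU_z\to U^{(h)}\to H_z\overset{h}{\longrightarrow}H_z\to H^{(h)}\to0.
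\end{equation}

\begin{proposition}\label{rho}
The module $U_z$ is projective over $A[z]$, and $U_z/z^NU_z=U^{(z^N)}$ for all $N$. There is a unit $\rho$ of $F_\infty\zz$ with $\rho(0)=1$ and
\[
 \det\nolimits_{A[z]}U_z=\rho\cdot\det\nolimits_{A[z]}\Lie(R)[z].
\]
Moreover $U(E)$ is a lattice, $H(E)$ is finite-dimensional, and
\[
 \rho(1)A=[\Lie(R):U(E)]\cdot|H(E)|.
\]
\end{proposition}

\begin{proof}
Let $\zeta\in k$. By (\ref{snake}), the quotient $U_z/(z-\zeta)U_z$ embeds in $W$. It is thus a finitely generated torsion-free $A$-module, hence projective. Also $z-\zeta$ is injective on $U_z$. Every maximal ideal of $A[z]$ contains some $z-\zeta$, so $U_z$ is projective by the local criterion for flatness.

Modulo $z$, the map (\ref{family}) is the projection $W\to V$. So $z$ is surjective on the finitely generated $k[z]$-module $H_z$. It follows that $H_z$ is finite-dimensional and that $z$ is bijective on it. Now (\ref{snake}) gives $U_z/z^NU_z=U^{(z^N)}$. For $N=1$ this is $\Lie(R)$.

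By Lemma \ref{finite}, the two determinants differ by an invertible $A[z]$-submodule of $F_\infty\zz$ that generates the unit ideal. At $z=0$ this submodule is $A$. Since $\mathrm{Pic}\,A[z]=\mathrm{Pic}\,A$, it has a generator $\rho$ with $\rho(0)=1$.

Finally take $h=z-1$, so that $U^{(h)}=U(E)$ and $H^{(h)}=H(E)$. The lattice $\Lambda=U_z/hU_z$ satisfies $[\Lie(R):\Lambda]=\rho(1)A$. By (\ref{snake}), $U(E)/\Lambda$ and $H(E)$ are the kernel and the cokernel of an endomorphism of the $A$-module $H_z$, which has finite length. They are therefore finite-dimensional, with the same Fitting ideal. So $U(E)$ is a lattice and $[U(E):\Lambda]=|H(E)|$.
\end{proof}

\section{Proof of the theorem}\label{secproof}

It remains to compare the co-volume $\rho$ with the ad\`elic volume $\fL(\hR)$. Fix $N$, and let $g$ be as in (\ref{defL}).

\begin{lemma}\label{adelic}
The module $U^{(z^N)}$ lies in $K_N^d$ and contains $gR_N^d$. The quotient $U^{(z^N)}/gR_N^d$ is isomorphic to $Q(\hR)$ as an $A_N$-module.
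\end{lemma}

\begin{proof}
Modulo $z^N$, the series $\exp_z$ defines an isomorphism $\Lie(\A_N)\to E_z(\A_N)$. This isomorphism and its inverse preserve both $K_N^d$ and $(\A_f)_N^d$. Extend elements of $W$ by zero at the points of $Y$, and consider the composition
\[
 W_N\subset\A_N^d\xrightarrow{\ \exp_z\ }\A_N^d\longrightarrow V_N.
\]
It is $A$-linear and it agrees near zero with the reduction of (\ref{family}), so the two maps coincide. Thus $v\in W_N$ lies in $U^{(z^N)}$ if and only if it lies in $K_N^d+\log_z\hR_N^d$. As $\log_z\hR_N^d$ has no component at $S$, this means that
\[
 U^{(z^N)}=\{v\in K_N^d:\text{ the image of $v$ in $(\A_f)_N^d$ lies in }\log_z\hR_N^d\}.
\]
By the choice of $g$ we have $g\hR_N^d\subset\log_z\hR_N^d$. The map $K/gR\to\A_f/g\hR$ is bijective, since $Y$ is affine. Hence
\[
 U^{(z^N)}/gR_N^d\cong(\log_z\hR_N^d)/g\hR_N^d,
\]
and $\exp_z$ maps the right-hand side isomorphically onto $Q(\hR)$.
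\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The $A_N$-modules $gR_N^d$, $R_N^d$ and $U^{(z^N)}=U_z/z^NU_z$ are projective of the same rank. The first is contained in the other two, so Lemma \ref{adelic} gives
\[
 |Q(\hR)|\cdot\det U^{(z^N)}=\det(gR_N^d)=|\Lie(\hR/g\hR)|\cdot\det R_N^d.
\]
By Proposition \ref{rho}, $\rho$ therefore generates $\fL(\hR)$ modulo $z^N$. As $N$ is arbitrary, $\rho$ lies in $1+zF[[z]]$, and by Theorem \ref{product} it generates $\prod_c\fL_c$.

In a unit of $F_\infty\zz$ with constant term $1$, all other coefficients have absolute value less than $1$ at each point at infinity. So $\rho$ is normalized, that is, $\rho=L(E,z)$. We have proved
\begin{equation}\label{withz}
 \det\nolimits_{A[z]}U_z=L(E,z)\cdot\det\nolimits_{A[z]}\Lie(R)[z],
\end{equation}
and Proposition \ref{rho} yields
\[
 L(E,1)\cdot A=[\Lie(R):U(E)]\cdot|H(E)|.
\]

Suppose finally that every cycle falls under case (i) or (ii) of Proposition \ref{factors}. For $c$ of length $n$ we have $L_c\equiv1$ modulo $z^n$, so $L_c-1$ has norm at most $\|t\|^{-n/r}$ at each point at infinity. Hence $\prod_cL_c(z)$ converges both $z$-adically and in $F_\infty\zz$. It is a normalized generator of $\prod_c\fL_c$, so it equals $L(E,z)$, and we may evaluate it at $z=1$.
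\end{proof}

\end{document}
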